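\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{Ten Points on a Cubic, by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traves and Wehlau showed that ten general points lie on a plane cubic exactly when three points, constructed from them with a straightedge, are collinear. We prove their theorem with a dimension count and an explicit equation for one conic.
\end{abstract}

\setlength{\parskip}{0.8em}

Five general points determine a conic, and since 1639 Pascal's Theorem has told geometers what must happen if a sixth point joins them: three auxiliary points fall on a line. Nine general points determine a cubic, so one may ask for a similar rule governing the tenth. In 2021 Will Traves and David Wehlau \cite{TW} supplied one. They pass two quartics, each a pair of conics, through the ten points. The quartics meet in six further points, and the ten lie on a cubic if and only if these six lie on a conic. Although a straightedge reaches only two of the six, Traves and Wehlau turn the condition into the collinearity of three points $P_2$, $U$ and $V$ that it can reach.

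Their proof draws on much of classical geometry. It quotes the Cayley-Bacharach Theorem to pass from the cubic to the conic, and expresses the conic condition as a product of twelve lengths by Carnot's Theorem. It then transforms two conics into circles, applies the Power of a Point Theorem four times, transports cross ratios by three projections, and ends with Menelaus's Theorem. They also give a computer-generated verification of the step from the conic to the line, which multiplies 25 bracket identities. These are the only earlier proofs we know.

The proof given here uses none of those tools. Its main step is to write the conic through five of the six points as
$$\ell k+gn=0,$$
where all four letters are linear forms, $\ell$ vanishes at the sixth point $P_2$, $g$ does not, and $n=0$ is the line $UV$. One then sees at once that $P_2$ is on the conic exactly when it is on $UV$. We also prove the required case of the Cayley-Bacharach Theorem, which is easy because the quartics are made of conics.

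The theorem and its construction belong to Traves and Wehlau, and our methods are old ones. Writing a conic in terms of its chords is the ``abridged notation'' taught by George Salmon \cite{Salmon}. The linear relation in Lemma~\ref{weights} is a case of the Euler-Jacobi formula \cite{Jacobi}, and deducing Cayley-Bacharach statements from such a duality is standard; see Eisenbud, Green and Harris \cite{EGH} and Eisenbud and Popescu \cite[Section 2]{EP}. What we add is the equation above, together with a short direct argument for the relation in this configuration.

Section~\ref{context} proves two lemmas. Section~\ref{constructions} explains why the relevant points can be drawn with a straightedge, and is not needed for the proof. The theorem is stated and proved in Section~\ref{ten}, and Section~\ref{extensions} offers further reading and two exercises.

\section{Context}\label{context}

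\noindent{\bf Forms and curves.} We work in the complex projective plane and fix a coordinate vector for each point $K$, so that a form (a homogeneous polynomial) $f$ has a value $f(K)$. A conic and its equation are denoted by matching letters, as in $\cC$ and $c$. We take three textbook facts for granted. A form that vanishes on a line is divisible by the equation of the line. Five points, no four collinear, lie on exactly one conic. Curves of degrees $a$ and $b$ without a common component share at most $ab$ points (B\'ezout's Theorem \cite{Fulton}). When a line is tangent to a conic, its \emph{second intersection} with the conic is understood to be the point of contact.

\noindent{\bf A conic in terms of its chords.} The first lemma is the classical equation of a conic circumscribed about a quadrilateral.

\begin{lemma}\label{chords}
Let $G$ and $H$ be distinct points of an irreducible conic $\cC$, and let $g=0$ be the line $GH$. Let $\ell=0$ be a line through $H$ and $m=0$ a line through $G$, both different from $GH$, and let $X$ and $W$ be their respective second intersections with $\cC$. Then
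$$c=\alpha\,\ell m+gu$$
for a nonzero scalar $\alpha$ and a nonzero linear form $u$ that vanishes at $X$ and $W$.
\end{lemma}

\begin{proof}
On the line $GH$, the quadratic forms $c$ and $\ell m$ have the same two zeros, so they are proportional. Hence $c-\alpha\,\ell m=gu$ for some $\alpha$ and $u$, and neither is zero because $c$ is irreducible. On the line $\ell=0$ we have $c=gu$. The factor $g$ accounts for the zero $H$, so $u$ accounts for the second zero $X$. The same argument on $m=0$ gives $u(W)=0$.
\end{proof}

\noindent{\bf Sixteen points.} The second lemma takes the place of the Cayley-Bacharach Theorem.

\begin{lemma}\label{weights}
Let $\cC_1,\cC_2,\cD_1,\cD_2$ be irreducible conics such that $\Gamma=(\cC_1\cup\cC_2)\cap(\cD_1\cup\cD_2)$ consists of exactly 16 points. Then there are weights $w_K$, \emph{all nonzero}, such that
\begin{equation}\label{relation}
\sum_{K\in\Gamma}w_K\,f(K)=0\qquad\text{for every quintic form } f.
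\end{equation}
\end{lemma}

\begin{proof}
Each of the four sets $\cC_i\cap\cD_j$ has at most four points, so these sets are disjoint and each has exactly four. In particular, each conic contains eight points of $\Gamma$.

The quintic forms make up a space of dimension 21. Those of the shape $\lambda c_1c_2+\mu d_1d_2$, with $\lambda$ and $\mu$ linear, vanish on $\Gamma$, and they form a subspace of dimension 6 because the two quartics are coprime. So the vectors $(f(K))_{K\in\Gamma}$ fill a subspace of $\mathbb{C}^{16}$ of dimension at most 15, and (\ref{relation}) holds for some weights that are not all zero.

Take two points $K$ and $K'$ of $\Gamma$ on $\cC_1$, and join the other six in pairs by three chords. The product of these chords with $c_2$ is a quintic that vanishes at every point of $\Gamma$ except $K$ and $K'$, where it is nonzero. By (\ref{relation}), $w_K=0$ if and only if $w_{K'}=0$. The same holds on the other three conics. Since each $\cC_i$ meets each $\cD_j$, a single zero weight would force all the weights to be zero.
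\end{proof}

\section{Geometric Constructions}\label{constructions}

In this section every conic is irreducible and is given by five known points. The first two constructions are taken from \cite{TW}; we justify the second by Lemma~\ref{chords}.

\noindent{\bf Construction 1: The second intersection of a line and a conic.} Pascal's Theorem \cite{Salmon} states that the three pairs of opposite sides of a hexagon inscribed in a conic meet in collinear points, where a side with coincident ends is read as a tangent. Let $A_1,\ldots,A_5$ be the known points and let $\cL$ be a line through $A_1$. If $\cL$ contains another $A_i$, there is nothing to do. Otherwise, join $A_1A_2\cap A_4A_5$ to $A_3A_4\cap\cL$, and let this line cut $A_2A_3$ at $N$. Pascal's Theorem for the hexagon $A_1\cdots A_5X$ shows that the second intersection is $X=A_5N\cap\cL$.

\noindent{\bf Construction 2: The line through two unknown intersections.} Let $\cC$ and $\cD$ meet in four distinct points, of which $G$ and $H$ are known. Take a known point $X$ of $\cC$ that is not on $\cD$, and let $HX$ meet $\cD$ again at $Y$. Draw a line through $G$ that avoids $H$, $X$ and $Y$, and let it meet $\cC$ again at $W$ and $\cD$ again at $Z$. After scaling $c$ and $d$, Lemma~\ref{chords} gives
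$$c=\ell m+gu,\qquad d=\ell m+gv,\qquad\text{so}\qquad c-d=g(u-v).$$
Thus $u-v=0$ is the line through the other two common points, and $WX\cap YZ$ lies on it. The point $X$ does not, so another choice of line through $G$ yields a different point of the desired line.

\noindent{\bf Construction 3: The fourth intersection of two conics.} If a third common point is known, then the line drawn in Construction~2 passes through it, and Construction~1 produces the fourth.

\section{Ten Points on a Cubic}\label{ten}

We keep the notation of \cite{TW}. Divide the ten points into sets of five in two ways, $S_1\cup S_2$ and $T_1\cup T_2$, with $|S_i\cap T_i|=3$. Let $\cC_i$ be the conic through $S_i$ and $\cD_i$ the conic through $T_i$. The quartics $\cC_1\cup\cC_2$ and $\cD_1\cup\cD_2$ meet in the ten given points and in six \emph{residual points}, named in the following table of intersections.
$$\begin{array}{c|cc}
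 & \cD_1 & \cD_2\\ \hline
\cC_1 & \text{three given points and } P_1 & \text{two given points and } Q_1,Q_2\\
\cC_2 & \text{two given points and } R_1,R_2 & \text{three given points and } P_2
\end{array}$$
The lines $\cL_P=P_1P_2$, $\cL_Q=Q_1Q_2$ and $\cL_R=R_1R_2$ meet in pairs at
$$P=\cL_Q\cap\cL_R,\qquad Q=\cL_P\cap\cL_R,\qquad R=\cL_P\cap\cL_Q.$$
Choose $G\in S_1\cap T_1$, so that both $G$ and $P_1$ lie on $\cC_1$ and $\cD_1$. Let $PG$ meet $\cC_1$ again at $W$ and $\cD_1$ again at $Z$. Let $\cL_P$ meet $\cC_1$ again at $X$ and $\cD_1$ again at $Y$. Finally, put
$$U=WX\cap\cL_Q,\qquad V=YZ\cap\cL_R.$$
The only generality we require of the ten points is the following.
\begin{itemize}
\item[(G1)] The four conics are irreducible, and the two quartics meet in exactly 16 points.
\item[(G2)] The lines $\cL_P$, $\cL_Q$, $\cL_R$ form a triangle, and no vertex is a residual point.
\item[(G3)] The point $G$ lies on neither $PP_1$ nor $\cL_P$, and $W\ne X$ and $Y\ne Z$.
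\end{itemize}

\begin{theorem}[Traves and Wehlau]\label{main}
For ten general points, and indeed whenever (G1)--(G3) hold, the following are equivalent:
\begin{itemize}
\item[(a)] the ten points lie on a cubic;
\item[(b)] the six residual points lie on a conic;
\item[(c)] the points $P_2$, $U$ and $V$ are collinear.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b). Write $\Gamma_3$ for the ten given points and $\Gamma_2$ for the six residual points, so that $|\Gamma_j|$ is the dimension of the space of forms of degree $j$. Let $\{i,j\}=\{2,3\}$, and suppose that a nonzero form $f$ of degree $i$ vanishes on $\Gamma_i$. By Lemma~\ref{weights},
$$\sum_{K\in\Gamma_j}w_Kf(K)\,h(K)=0\qquad\text{for every form $h$ of degree $j$.}$$
Some coefficient $w_Kf(K)$ is nonzero. Otherwise $f$ would vanish at eight points of each of $\cC_1$ and $\cC_2$, and by B\'ezout's Theorem it would be divisible by the quartic $c_1c_2$. So the linear map $h\mapsto(h(K))_{K\in\Gamma_j}$ is not surjective. Its source and target have the same dimension, so some nonzero form of degree $j$ vanishes on $\Gamma_j$.

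(b) $\Leftrightarrow$ (c). The line $\cL_Q$ meets $\cC_1$ only at $Q_1$ and $Q_2$, so $c_1(P)\ne0$ by (G2). Likewise $d_1(P)\neq 0$, and we scale so that $c_1(P)=d_1(P)$. Let $\ell$, $m$ and $g$ be equations of $\cL_P$, $PG$ and $GP_1$. By (G3), $g$ vanishes at neither $P$ nor $P_2$, so Lemma~\ref{chords} applies with $H=P_1$ and gives
$$c_1=\alpha\,\ell m+gu,\qquad d_1=\beta\,\ell m+gv,$$
where $u=0$ is the line $WX$ and $v=0$ is the line $YZ$. As $m(P)=0$, we have $u(P)=v(P)\ne0$. In particular, $U$ and $V$ are well defined and differ from $P$, hence from each other.

A linear form may be given any values at the three noncollinear points $P$, $Q$, $R$. So two linear forms that agree at $P$ can be replaced by a single one that equals the first on $\cL_Q=PR$ and the second on $\cL_R=PQ$. Doing this twice, we obtain linear forms $k$ and $n$ with
$$(k,n)=(\alpha m,\,u)\ \text{ on }\cL_Q,\qquad (k,n)=(\beta m,\,v)\ \text{ on }\cL_R.$$
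The form $n$ vanishes at $U$ and $V$ but not at $P$, so $n=0$ is the line $UV$. Now consider
\begin{equation}\label{conic}
e=\ell k+gn.
\end{equation}
This quadratic form equals $c_1$ on $\cL_Q$ and $d_1$ on $\cL_R$, so it is nonzero and vanishes at $Q_1,Q_2,R_1,R_2$. It also vanishes at $P_1$, where $\ell=g=0$. By (G2) no four of these five points are collinear, so $e=0$ is the only conic through them. Hence (b) holds if and only if $e(P_2)=0$. But $e(P_2)=g(P_2)\,n(P_2)$ and $g(P_2)\ne0$, so this happens if and only if $P_2$ lies on $UV$.
\end{proof}

The straightedge test follows.

\noindent{\bf Construction 4: The test for ten points.}
\begin{enumerate}
\item Draw $\cL_Q$ and $\cL_R$ by Construction~2, and mark their intersection $P$.
\item Find $P_1$ and $P_2$ by Construction~3.
\item Find $W$, $Z$, $X$ and $Y$ by Construction~1, and mark $U$ and $V$.
\item Check whether the line $UV$ passes through $P_2$.
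\end{enumerate}

Conditions (G1)--(G3) ask no more than the original argument does. That argument works with irreducible conics and 16 points, needs (G2) for Carnot's ratios, takes $G$ off $PP_1$, and needs the rest of (G3) to define the point $WX\cap YZ$.

The conditions say that certain determinants, discriminants and resultants do not vanish, so they define a Zariski open set of 10-tuples. The example below shows that this set contains ten points of a smooth cubic. The conditions therefore hold for ten general points of the plane. They also hold for ten general points of a general cubic, since the pairs consisting of a smooth cubic and ten points on it form an irreducible variety.

\noindent{\bf Example.} We use the ten points of $y^2+y=x^3-x$ found by Traves and Wehlau, written in affine coordinates:
\begin{align*}
S_1\cap T_1&=\{(1,0),\,(2,2),\,(-\tfrac59,\tfrac8{27})\}, & S_1\cap T_2&=\{(0,0),\,(6,-15)\},\\
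S_2\cap T_1&=\{(2,-3),\,(\tfrac14,-\tfrac38)\}, & S_2\cap T_2&=\{(-1,0),\,(-1,-1),\,(6,14)\}.
\end{align*}
The four conics, each with nonzero determinant, are
\begin{align*}
c_1&=4x^2+3xy-4x-10y, & d_1&=16x^2+7xy-6y^2-12x-20y-4,\\
c_2&=11x^2+4xy-4y^2+9x-2, & d_2&=5x^2-y^2+5x-y,
\end{align*}
and $P_1=(-10,11)$, $P_2=(2,5)$. The second factors in
$$14d_2-5c_1=(5x+2y)(10x-7y+18),\qquad 2c_2-d_1=(3x+2y)(2x-y+10)$$
define $\cL_Q$ and $\cL_R$, so the triangle has vertices $P=(-13,-16)$, $Q=(-\frac85,\frac{34}5)$ and $R=(\frac{16}9,\frac{46}9)$. The $x$-coordinates of the $Q_i$ are the roots of $29x^2-37x-90$, and those of the $R_i$ are the roots of $x^2-37x-134$. These are four distinct irrational numbers, so (G1) and (G2) hold.

Take $G=(1,0)$. Then $\ell=x+2y-12$, $m=8x-7y-8$ and $g=x+y-1$, and Lemma~\ref{chords} reads
$$-15c_1=\ell m-2g\,(34x-7y-48),\qquad -5d_1=\ell m-4g\,(22x-11y-19).$$
We find $W=(\frac{20}{13},\frac8{13})$, $X=(\frac{12}5,\frac{24}5)$, $Y=(\frac{34}{11},\frac{49}{11})$ and $Z=(\frac{15}{22},-\frac4{11})$. Since also $g(P)=-30$ and $g(P_2)=6$, condition (G3) holds. Up to a scalar, the conic (\ref{conic}) is
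$$\ell\,(92x-73y+28)-516\,g\,(2x-y+1).$$
The last factor is the line $UV$, and it does pass through $P_2=(2,5)$.

\section{Extensions and Exercises}\label{extensions}

The proof of Theorem~\ref{main} uses no distances and never divides by an integer, so under (G1)--(G3) the theorem holds over every algebraically closed field. The survey \cite{EGH} describes the general theory behind Lemma~\ref{weights}, and Ciliberto and Miranda \cite{CM} discuss relatives of Pascal's Theorem in higher dimensions. Here are two more uses of the identities above.

\noindent{\bf Problem 1.} The line $UV$ has a meaning even when the test fails. Assuming $UV\ne\cL_P$, show that $UV\cap\cL_P$ is the second intersection of $\cL_P$ with the conic through $P_1,Q_1,Q_2,R_1,R_2$, and so does not depend on the choice of $G$. (Set $\ell=0$ in (\ref{conic}).)

\noindent{\bf Problem 2.} Recover the classical proof of Pascal's Theorem by abridged notation. (A long diagonal cuts the hexagon into two quadrilaterals. Apply Lemma~\ref{chords} to each, and subtract.)

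\end{document}
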